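# Tension at the rim: fingering of a hole driven through an amphiphile layer by a jet

Claude

*Autonomous unpublished manuscript*

## Abstract

A submerged jet can open a hole in an amphiphile layer, and the ragged rim of such a hole has been tentatively attributed to brittle fracture. We solve the linear stability problem for the rim exactly, for a cohesive fluid layer on a deep liquid in creeping flow. The result is a closed formula for the growth rate of every azimuthal mode, valid for any time-dependent axisymmetric outflow and including line tension. Fingers grow only if the layer next to the rim is under tension. They are viscous fingers, although the liquid is infinitely deep, and their number scales as the 2/3 power of the tension. A steady hole has a compressed rim and is stable. Two nonlinear results complete the picture when line tension is neglected. Every steady flow is axisymmetric, whatever the equation of state, and the circular hole in a gaseous layer is stable to disturbances of any size.

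## I. Introduction

A monolayer of amphiphiles on water may be a dilute gas, which can only push on its surroundings. It may also be a condensed phase, whose molecules cohere and which can be pulled [1]. This difference turns out to decide whether a hole in the layer can grow fingers.

The setting is familiar from the kitchen. Blow on the film that covers a bowl of broth and a clear patch opens. Liquid wells up inside the patch and sinks near its rim, while the film must stay on top. The surface flow therefore has sources in the hole, even if the film itself is incompressible.

Bandi, Goldburg, Cressman and Kellay [2] opened such a hole with a submerged jet and saw fluctuating tentacles along its rim. They compared an estimate of the viscous stress with Griffith's threshold [3] and suggested that the layer fractures. They set aside viscous fingering [4] because it seemed to require a very shallow liquid. The shape of the rim was not calculated.

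The circular hole is now well understood. Bickel et al. [5] found the steady hole made by a point jet in a dilute layer, and left its azimuthal stability open. Alexander et al. [6] and Jia and Shelley [7] treated the closing of a circular hole in an incompressible layer. Escudier et al. [8] treated axisymmetric filling by a dilute one.

Noncircular shapes have been analyzed in other settings. Refs. [9,10] take the surface to be incompressible on both sides of the boundary, so that no hole can open. Ref. [11] concerns a growing microbial droplet. In jet experiments the layer often develops steady vortices [12,13]. Koleski et al. [13] attribute these, on the basis of simulations, to an instability that needs no inertia.

Here we go beyond the axisymmetric theory. The main result is Eq. (13), which replaces the fracture estimate by an exact growth law. We then show that an unbounded bath in creeping flow has no steady vortex states, and we identify one way in which inertia changes matters. All the results are analytical.

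## II. Model

The liquid has viscosity $\eta$ and fills $z<0$. Its surface stays flat, and inertia is neglected until Sec. III G. The layer is fluid and has negligible surface viscosity.

Consider a surface velocity $\mathbf u\propto e^{i\mathbf k\cdot\mathbf x}$. If $\mathbf u\perp\mathbf k$, the Stokes flow beneath it varies as $e^{kz}$ and requires a stress $\eta k\mathbf u$. If $\mathbf u\parallel\mathbf k$, the horizontal flow varies as $(1+kz)e^{kz}$ and requires $2\eta k\mathbf u$. Let $\Lambda=(-\nabla^2)^{1/2}$ denote multiplication by $k$, and write $\operatorname{curl}\chi=(r^{-1}\partial_\theta\chi,-\partial_r\chi)$. A surface force density $\mathbf f=-\nabla q+\operatorname{curl}\chi$ then produces

$$\mathbf u=-\nabla\psi+\frac1\eta\operatorname{curl}\Lambda^{-1}\chi,\qquad \psi=\frac{1}{2\eta}\Lambda^{-1}q. \tag{1}$$

The jet is an axisymmetric body force without swirl. By linearity it enters only through the traction $-\nabla P$ that it would exert on an immobile surface. We allow any smooth $P(r,t)$ that decreases with $r$ and is $O(r^{-3})$ at infinity. An upward point force $F$ at depth $H$ gives [5]

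$$P=\frac{P_0H^3}{(r^2+H^2)^{3/2}},\qquad P_0=\frac{F}{2\pi H}. \tag{2}$$

The surface pressure $\Pi$ is zero in the hole and tends to a prescribed $\Pi_\infty(t)$ far away.

A *cohesive* layer occupies a region $\Omega$ in which $\nabla\cdot\mathbf u=0$, and its rim moves with it. Its pressure may be negative: as in the fracture picture, we assume that it can bear tension without cavitating.

The rim has line tension $\gamma$ and curvature $\kappa$, with $\kappa=1/R$ for a circular hole. An unbounded pressure or a net line force at the rim would give infinite dissipation. Hence $\Pi$ is bounded, and

$$\mathbf f=-\nabla P-1_\Omega\nabla\Pi,\qquad \Pi=-\gamma\kappa\ \text{ on the rim}, \tag{3}$$

where $1_\Omega$ is the indicator function of $\Omega$. Compressible layers are taken up in Sec. III F.

## III. Discussion

The task is to find how a small corrugation of the rim evolves. The force is known inside the hole, while the divergence of the velocity is known outside it. We solve this mixed problem first.

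### A. The mixed problem

For $m\ge1$ define

$$c_m=m\int_0^{\pi/2}\sin^{2m-1}\alpha\,d\alpha=\frac{2^{2m-1}(m!)^2}{(2m)!}=1,\ \tfrac43,\ \tfrac85,\ \tfrac{64}{35},\ \tfrac{128}{63},\dots$$

and set $c_0=1$. For $m\ge1$ these numbers increase, and $c_m\simeq\sqrt{\pi m}/2$ at large $m$. Define also

$$\langle g\rangle_m=\int_0^{\pi/2}g(R\sin\alpha)\sin^{m+1}\alpha\,d\alpha .$$

Suppose that $q=q_m(r)\cos m\theta$ vanishes at infinity and is known and bounded for $r<R$. Suppose that $q_m=C(r^2-R^2)^{-1/2}+O(1)$ as $r\downarrow R$, and that $\psi$ is harmonic for $r>R$. Then, for $r>R$,

$$-\partial_r\psi=\frac{c_m}{\pi\eta}\Big(\frac Rr\Big)^{m+1}\Big[\langle q_m\rangle_m+\frac{\pi C}{2R}\Big]\cos m\theta. \tag{4}$$

To prove this we use Copson's method [14], which rests on the identity

$$\int_0^\infty J_m(kr)J_m(k\rho)\,dk=\frac2\pi(r\rho)^m\int_{\max(r,\rho)}^\infty\frac{s^{-2m}\,ds}{\sqrt{s^2-r^2}\sqrt{s^2-\rho^2}} .$$

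The left side is the radial kernel of $\Lambda^{-1}$. Exchanging the order of integration gives

$$\psi=\frac{r^m\cos m\theta}{\pi\eta}\int_r^\infty\frac{G(s)\,ds}{s^{2m}\sqrt{s^2-r^2}},\qquad G(s)=\int_0^s\frac{q_m(\rho)\rho^{m+1}d\rho}{\sqrt{s^2-\rho^2}}. \tag{5}$$

For $m\ge1$, a decaying harmonic $\psi$ is proportional to $r^{-m}$. Now

$$\int_r^\infty\frac{ds}{s^{2m}\sqrt{s^2-r^2}}=\frac{c_m}{m}\,r^{-2m},$$

and Abel's transform is one-to-one. So $\psi$ is harmonic outside the hole exactly when $G$ equals a constant $G_0$ for $s>R$. In that case $-\partial_r\psi=c_mG_0r^{-m-1}\cos m\theta/\pi\eta$.

The same holds for $m=0$. There the integral in (5) contains a divergent constant, which does not affect the velocity, and $\partial_r\int_r^L(s^2-r^2)^{-1/2}ds\to-1/r$ as $L\to\infty$.

To find $G_0$, let $s\downarrow R$ in the definition of $G$. Since $\int_R^s\rho\,d\rho/\sqrt{(\rho^2-R^2)(s^2-\rho^2)}=\pi/2$, we obtain

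$$G_0=R^{m+1}\langle q_m\rangle_m+\tfrac\pi2CR^m .$$

This proves (4). Abel inversion of $G=G_0$ then determines $q_m$ uniquely outside the hole.

### B. The circular hole

Let the hole have radius $R(t)$. Put $\tilde\Pi=\Pi+\gamma/R$ in the layer and $\tilde\Pi=0$ in the hole, so that $\tilde\Pi$ is continuous. Equation (3) gives $\chi=0$ and $q=\tilde\Pi+P-\Pi_\infty-\gamma/R$. Define

$$Q(R)=\int_0^{\pi/2}P(R\sin\alpha)\sin\alpha\,d\alpha .$$

Primes denote radial derivatives, and $Q'<0$ because $P$ decreases. Equation (4) with $m=0$ and $C=0$ shows that the layer moves with $u_r=R\dot R/r$, where

$$\pi\eta\dot R=Q(R)-\Pi_\infty-\gamma/R. \tag{6}$$

Without the jet, this is the closure problem of Ref. [6].

The condition $G(s)=G_0$ now reads

$$\int_R^s\frac{\tilde\Pi(\rho)\,\rho\,d\rho}{\sqrt{s^2-\rho^2}}=G_0-s\,[Q(s)-\Pi_\infty-\gamma/R].$$

The right side vanishes at $s=R$, so Abel inversion gives

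$$\tilde\Pi(r)=-\frac2\pi\int_R^r\frac{(sQ)'-\Pi_\infty-\gamma/R}{\sqrt{r^2-s^2}}\,ds. \tag{7}$$

Close to the rim, therefore,

$$\tilde\Pi\simeq-\frac{2S}{\pi R}\sqrt{r^2-R^2},\qquad S=(RQ)'-\Pi_\infty-\frac\gamma R=\pi\eta\dot R+RQ'. \tag{8}$$

We call $S$ the *rim tension*. When $S>0$, the layer just outside the rim is stretched beyond the value $\gamma/R$ imposed by line tension. Like a stress intensity factor, $S$ measures the strength of a square-root singularity.

### C. A corrugated rim

Move the rim to $r=R+\xi(t)\cos m\theta$, with $m\ge1$, and work to first order in $\xi$. The curvature changes by $(m^2-1)\xi\cos m\theta/R^2$. In the layer write $\Pi=-\gamma/R+\Phi+\tilde\Pi$, where

$$\Phi=\Phi_0\Big(\frac Rr\Big)^m\cos m\theta,\qquad \Phi_0=-\frac{\gamma(m^2-1)\xi}{R^2}.$$

Then $\tilde\Pi$ vanishes on the displaced rim, and we extend it by zero into the hole. The force is $\mathbf f=-\nabla(P+\tilde\Pi)-1_\Omega\nabla\Phi$. In the last term, which is already of first order, $\Omega$ may be replaced by $r>R$.

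Three effects change the velocity of the rim.

*The singularity moves.* This step is borrowed from the perturbation theory of crack fronts [15]. Near the new rim, $\tilde\Pi$ has the form (8) with $R+\xi\cos m\theta$ in place of $R$ under the square root. Its amplitude changes by $O(\xi)$, which contributes only a bounded term. The first-order change of $\tilde\Pi$ at fixed $r$ is thus $[C(r^2-R^2)^{-1/2}+O(1)]\cos m\theta$, with

$$C=2S\xi/\pi. \tag{9}$$

*Line tension drives a flow.* Let $b(r)=(r/R)^m$ for $r<R$ and $b(r)=(R/r)^m$ for $r>R$. Differentiation on each side of $r=R$ verifies that

$$-1_\Omega\nabla\Phi=-\nabla B+\operatorname{curl}\chi,\qquad B=\tfrac12\Phi_0\,b\cos m\theta,\qquad \chi=\tfrac12\Phi_0\,b\sin m\theta .$$

Inside the hole the first-order part of $q$ is therefore $B$. The flow due to $\chi$ has no divergence, so $\psi$ must still be harmonic in the layer. We may apply (4), using (9) and $\langle b\rangle_m=2c_m/(2m+1)$. The potential flow contributes to $u_r$ at $r=R$ the amplitude

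$$\frac{c_m}{\pi\eta}\Big[\frac{S\xi}{R}+\frac{c_m\Phi_0}{2m+1}\Big]. \tag{10}$$

For the flow due to $\chi$ we use two Weber–Schafheitlin integrals [16]:

$$b(r)=2m\int_0^\infty J_m(kr)J_m(kR)\frac{dk}k,\qquad \int_0^\infty J_m^2(kR)\frac{dk}{k^2}=\frac{4R}{\pi(4m^2-1)}.$$

By (1), its contribution to the amplitude of $u_r$ at $r=R$ is

$$\frac mR\cdot\frac{\Phi_0}{2\eta}\cdot2m\cdot\frac{4R}{\pi(4m^2-1)}=\frac{4m^2\Phi_0}{\pi\eta(4m^2-1)}. \tag{11}$$

*The rim samples the mean flow.* Evaluating $R\dot R/r$ on the displaced rim adds

$$-\xi\dot R/R. \tag{12}$$

The sum of (10), (11) and (12) is $\dot\xi$. Eliminating $\dot R$ with (8) gives the main result:

$$\boxed{\ \pi\eta R\,\frac{\dot\xi}{\xi}=(c_m-1)\,S+RQ'-\frac{\gamma}{R}\,(m^2-1)\,d_m\ } \tag{13}$$

where

$$d_m=\frac{4m^2}{4m^2-1}+\frac{c_m^2}{2m+1}\ \longrightarrow\ 1+\frac\pi8\quad(m\to\infty).$$

No quasi-steady approximation has been made for $R(t)$, $P$ or $\Pi_\infty$.

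### D. Checks

For $m=1$, Eq. (13) gives $\dot\xi=Q'\xi/\pi\eta$. This vanishes without the jet, as translation invariance requires.

The first term of $d_m$ reproduces the known relaxation rate $4\gamma m^2(m^2-1)/[\pi\eta R^2(4m^2-1)]$ for a surface that is incompressible everywhere [9]. The second term is the extra mobility that comes from upwelling in the hole.

The tension term can be checked without using (9). Take $P=\gamma=0$ and $\Pi_\infty=-\sigma$. Then $q=\sigma$ in the hole and $\Lambda q=0$ outside it. This is the electrostatic problem of a charged flat plate, and $\nabla\cdot\mathbf u=\Lambda q/2\eta$ is proportional to the charge density.

For an elliptical hole with semi-major axis $a$ and eccentricity $e$, the classical solution [17] has total charge $\int\Lambda q=2\pi a\sigma/K(e)$. Here $K$ is the complete elliptic integral of modulus $e$. A fraction $\lambda\,d\lambda/\sqrt{1-\lambda^2}$ of the charge lies on the similar ellipse of scale $\lambda$. With $Z=x+iy$, a unit source on that shell has exterior complex velocity $(Z^2-\lambda^2a^2e^2)^{-1/2}/2\pi$. Integrating over $\lambda$ gives

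$$u_x-iu_y=\frac{\sigma}{2\eta\,eK(e)}\operatorname{artanh}\frac{ae}{Z}. \tag{14}$$

For semi-axes $R\pm\xi$, this expands to $(\sigma R/\pi\eta)\,[Z^{-1}+\tfrac43R\xi Z^{-3}]$. On the rim it yields $\dot R=\sigma/\pi\eta$ and $\dot\xi/\xi=\sigma/3\pi\eta R$. These agree with (6) and (13), since $c_2-1=1/3$.

### E. When fingers grow

The last two terms of (13) are never positive. Hence **no mode grows unless the rim is under tension**. Some mode grows exactly when

$$S>S_c=\min_{m\ge2}\frac{R|Q'|+\gamma(m^2-1)d_m/R}{c_m-1}.$$

Because $c_m$ is unbounded, $S_c\to0$ as $\gamma\to0$.

For $SR/\gamma\gg1$, the fastest mode maximizes $\tfrac12S\sqrt{\pi m}-(1+\pi/8)\gamma m^2/R$. The preferred number of fingers is therefore

$$m_*\simeq\left[\frac{\sqrt\pi}{8+\pi}\,\frac{SR}{\gamma}\right]^{2/3}. \tag{15}$$

This is a Saffman–Taylor instability with no bottom wall. In a Hele-Shaw cell the driving term grows as $m$, and the exponent corresponding to (15) is $1/2$ [18]. Here the driving term grows as $\sqrt m$ and the exponent is $2/3$.

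*Rupture.* For a hole much smaller than the jet, $RQ'$ is negligible and $Q\simeq P(0)$. Put $\sigma=P(0)-\Pi_\infty$. By (6), the hole opens if $\sigma>\gamma/R$. For a layer that flows, this replaces the Griffith threshold $\sqrt{E\gamma/R}$ used in Ref. [2], where $E$ is the elastic modulus.

The relative amplitude $\xi/R$ of such a hole grows when $(c_m-2)(\sigma R/\gamma-1)>(m^2-1)d_m$. This requires $m\ge5$. It happens first for $m=9$, at $R\approx160\,\gamma/\sigma$.

*Total amplification.* Let $\gamma=0$, and let $P$ and $\Pi_\infty$ be constant in time. Equations (6) and (8) give $\pi\eta\,d(R\dot R)/dt=S\dot R$, while (13) gives $\pi\eta R\,d\ln|R\xi|/dt=c_mS$. Hence

$$R\,\xi\ \propto\ |R\dot R|^{\,c_m}. \tag{16}$$

The jet profile has dropped out. In an opening hole, $R\xi$ grows while the area of the hole accelerates and decays once it decelerates.

*The steady hole.* If $\dot R=0$, then $S=RQ'<0$. Every mode $m\ge1$ decays, at the rate

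$$\frac1{\pi\eta}\left[c_m|Q'|+\frac{\gamma(m^2-1)d_m}{R^2}\right]. \tag{17}$$

For the point jet (2), $Q=P_0H^2/(H^2+R^2)$. With $\gamma=0$ the steady radius is $R=H\sqrt{P_0/\Pi_\infty-1}$, as found in Ref. [5]. The rates (17) become $2c_m\Pi_\infty R/[\pi\eta(H^2+R^2)]$.

Now suppose that the force suddenly increases by a factor $1+\delta$. By (8), the rim goes into tension exactly when $R<H$ and $\delta>2R^2/(H^2-R^2)$. Such a surge produces a burst of fingers, which heal as the hole settles.

### F. Steady vortices and gaseous layers

One may still ask whether a steady jet can sustain a pattern of finite amplitude, or whether compressibility destabilizes the layer. Neglect line tension. Let the layer have bounded concentration $\Gamma\ge0$, surface diffusivity $D\ge0$, and a nondecreasing equation of state $\Pi(\Gamma)$ with $\Pi(0)=0$. Then

$$\partial_t\Gamma=\nabla\cdot(\Gamma\nabla\psi+D\nabla\Gamma),\qquad 2\eta\Lambda\psi=\Pi+P-\Pi_\infty. \tag{18}$$

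**In every steady state the pressure is axisymmetric and the surface flow is radial.** We assume $\nabla\psi\in L^2$ and $\partial_\theta\Pi\in L^{4/3}$, which allows square-root rims. If $D>0$, we also assume $\Gamma>0$ and $\nabla\ln\Gamma\in L^2$.

Put $\mu=\psi+D\ln\Gamma$, with $\mu=\psi$ when $D=0$. In a steady state the flux $-\Gamma\nabla\mu$ is square integrable and divergence-free. It is therefore orthogonal to $\nabla\mu$, so $\int\Gamma|\nabla\mu|^2=0$. Thus $\partial_\theta\psi=-D\,\partial_\theta\Gamma/\Gamma$ wherever $\Gamma>0$.

Where $\Gamma=0$ we have $\Pi=0$, so $\partial_\theta\Pi=0$ almost everywhere on that set. Rotations commute with $\Lambda$ and leave $P$ unchanged, which gives $2\eta\,\partial_\theta\psi=\Lambda^{-1}\partial_\theta\Pi$. Consequently

$$\int\partial_\theta\Pi\;\Lambda^{-1}\partial_\theta\Pi=2\eta\int\partial_\theta\Pi\;\partial_\theta\psi=-2\eta D\int_{\Gamma>0}\frac{d\Pi}{d\Gamma}\frac{(\partial_\theta\Gamma)^2}{\Gamma}\le0 .$$

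The left side is finite by the Hardy–Littlewood–Sobolev inequality. It is positive unless $\partial_\theta\Pi=0$, because the symbol $1/k$ is positive. So $\Pi$ is axisymmetric, and hence so is $\psi$.

For $D=0$ the argument also shows that the layer is at rest. It then uses no equation of state, so it covers the cohesive layer too, with $\Gamma=1_\Omega$.

**In a gaseous layer, $\Pi=k_BT\,\Gamma$, the steady hole is stable to disturbances of any size.** First take $D=0$. The steady solution $(\Pi_*,\psi_*)$ of Sec. III B has $Q(R)=\Pi_\infty$. Because $Q$ decreases, (7) gives $\Pi_*>0$ outside the hole. Equation (5) gives $\psi_*=0$ there, and

$$\psi_*=\frac1{\pi\eta}\int_r^R\frac{s\,[Q(s)-\Pi_\infty]}{\sqrt{s^2-r^2}}\,ds\ \ge0\qquad(r<R).$$

With $\delta\Pi=\Pi-\Pi_*$, define

$$\mathcal E=\frac1{4\eta}\int\delta\Pi\,\Lambda^{-1}\delta\Pi+\int\psi_*\Pi .$$

Functionals of this type are used for the fractional porous medium equation [19]. Both terms are nonnegative, and $\mathcal E=0$ only when $\Pi=\Pi_*$. Since $\psi=\psi_*+\Lambda^{-1}\delta\Pi/2\eta$, any solution of (18) regular enough to integrate by parts obeys

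$$\frac{d\mathcal E}{dt}=\int\psi\,\partial_t\Pi=-\int\Pi|\nabla\psi|^2\le0. \tag{19}$$

So $\int\delta\Pi\,\Lambda^{-1}\delta\Pi\le4\eta\,\mathcal E(0)$ at all times, whatever the initial shape of the hole.

For $D>0$, let $\Pi_*$ be any steady state, so that $\psi_*+D\ln\Pi_*$ is constant. Replace the second term of $\mathcal E$ by the nonnegative quantity $D\int[\Pi\ln(\Pi/\Pi_*)-\Pi+\Pi_*]$. The same calculation gives (19) with $\mu$ in place of $\psi$.

Ref. [13] uses the same Stokes equations, transport equation and equation of state. In an unbounded bath, the instability proposed there cannot occur. Its simulations include no-slip container walls and a nozzle, which our proof does not cover.

### G. Inertia and the experiment

The preceding argument depends on the linear friction law (1). At high Reynolds number, the friction opposing some motions of the layer vanishes. Let $(U,W)$ be a steady axisymmetric boundary-layer flow beneath a motionless layer. With density $\varrho$ and outer pressure $p(r)$,

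$$\varrho\,(UU_r+WU_z)=-p'+\eta U_{zz},\qquad (rU)_r+rW_z=0 .$$

For any $\zeta(r,\theta)$, take

$$\delta U=\zeta U_z,\qquad \delta W=\zeta W_z-U\zeta_r,$$

with no azimuthal velocity and no change in $p$. This is the linear form of Prandtl's transposition theorem [20]. On substitution in the linearized equations, the terms in $\zeta_r$ cancel. What remains is $\zeta$ times the $z$ derivative of the base equations, so the disturbance is an exact solution.

At the surface $U=W=W_z=0$. Hence $\delta W=0$ there, and the shear stress changes by $\eta\zeta U_{zz}=\zeta p'$.

Glauert's radial wall jet [21] has $p'=0$ and a peak speed proportional to $r^{-3/2}$. Choosing $\zeta=g(\theta)/[rU_z(r,0)]$ gives the divergence-free surface velocity

$$u_r=g(\theta)/r$$

with no change in surface stress, for any function $g$. The layer can thus slide in radial streaks without resistance, and the streaks grow as $r^{1/2}$ relative to the jet. This is algebraic growth in space, of the kind found by Luchini for a flat plate [22]. It does not establish growth in time, and it does not select $g$.

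Inertia matters in the experiment of Ref. [2]. There $R\approx5$ cm and the flow speed is about 10 cm/s, so the Reynolds number is near 5000. Moreover, the values $S\sim10^{-3}$ N/m and $\gamma\approx30$ pN suggested by that paper give a wavelength of about 80 μm in (15). This is far below the centimeter scale of the tentacles.

Equation (13) is therefore not a quantitative account of that particular pattern. The idea that the tentacles are triggered by surges of the jet remains a conjecture. A direct test of (13)–(17) calls for a cohesive layer on a much more viscous liquid.

## IV. Summary

A hole in a cohesive amphiphile layer can grow fingers without brittle fracture and without a shallow liquid. In creeping flow, Eq. (13) gives the exact growth rate of every corrugation of the rim. The controlling quantity is the rim tension $S=\pi\eta\dot R+RQ'$. A hole that opens fast enough is unstable, with a number of fingers proportional to $(SR/\gamma)^{2/3}$. A steady hole is compressed at its rim and heals.

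When line tension is neglected, no equation of state permits a steady nonaxisymmetric flow in an unbounded bath, and a gaseous layer is nonlinearly stable. Persistent patterns around a steady jet must therefore involve time-dependent motion or something outside this model, such as inertia, walls, surface rheology or an asymmetric source. The frictionless streaks of the wall jet make inertia a natural candidate.
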